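\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Proliferation of Second Class Particles\\ in Non-Attractive Zero Range Processes}
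\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two coupled copies of a conservative particle system differ by second class particles and antiparticles. Without attractivity these branch as well as annihilate. Bal\'azs and Nagy \cite{BN15} expected their number to stay under control, and proved this for a mean-field model. We show that the expectation fails for the particle systems themselves. For every nearest neighbor jump law on $\Zbb$ we find zero range processes, with rates arbitrarily close to constant, in which one second class particle added to equilibrium produces linearly many discrepancies with positive probability. This happens under every coupling that does not look into the future. No such coupling can make two independent equilibrium copies agree locally, so the stationary process is not determined by the past of the noise in any graphical construction. For symmetric jumps we prove a weaker form of proliferation for every bounded non-attractive rate function.
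\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\emph{Models.} In a \emph{zero range process} on $\Zbb$, a site holding $k$ particles sends one of them to a neighbor at rate $g(k)$. We run two copies $\eta$ and $\zeta$ together and study their difference. A particle of $\zeta$ in excess of $\eta$ is a \emph{second class particle} ($\oplus$), and a particle of $\eta$ in excess of $\zeta$ is a \emph{second class antiparticle} ($\ominus$). In the \emph{basic coupling} the copies jump together as often as their rates permit. A single $\oplus$ on top of $k$ common particles then behaves in one of two ways.
\begin{description}
\item[(RW)] If $g(k+1)>g(k)$, then $\zeta$ sometimes jumps alone, and the $\oplus$ moves to a neighboring site.
\item[(BR)] If $g(k+1)<g(k)$, then $\eta$ sometimes jumps alone. This leaves two $\oplus$ at the site and puts a $\ominus$ on a neighboring one.
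\end{description}
Opposite charges cancel when they meet. The process is \emph{attractive} if $g$ is non-decreasing. In that case (BR) never occurs, and the number of discrepancies cannot increase.

\bigskip
\noindent\emph{Earlier results.} Much of the theory of attractive systems rests on this last fact. Examples are the classification of stationary measures \cite{L76,A82}, Euler hydrodynamics \cite{R91} and current fluctuations of order $t^{1/3}$ \cite{BKS12}. Gobron and Saada \cite{GS10,GS23} showed that for many monotone systems where the basic coupling creates discrepancies, a better Markovian coupling does not.

For non-attractive systems, with the zero range process as their example, Bal\'azs and Nagy \cite[Section 1]{BN15} stated the informal expectation that second class particles still do not proliferate. They supported it with a mean-field model, a double branching annihilating random walk with configuration dependent rates. Under suitable conditions on the rates they proved that the one-particle state is positive recurrent and that the stationary number of particles has finite mean. Their work continues \cite{S90,CD95,BFMP01,SS08}. We know of no earlier rigorous answer for the second class particles themselves.

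In physics the growth of a local difference between coupled systems is called damage spreading. Hinrichsen, Weitz and Domany \cite{HWD97} proposed to ask whether it occurs for all couplings in a natural class, and studied this question for a cellular automaton. Other limitations of Markovian couplings are discussed in \cite{BK00}.

\bigskip
\noindent\emph{Motivation and results of this paper.} If non-proliferation held, even for a specially designed coupling, one could hope to carry the methods above over to non-attractive systems. We prove that it can fail for all non-anticipating couplings at once, arbitrarily close to the constant rate process, and for any asymmetry. One second class particle then generates linearly many discrepancies with positive probability (Theorem \ref{thm:growth}), and two equilibrium copies never synchronize (Theorem \ref{thm:sync}). These two theorems need oscillating rates and a high density. For symmetric jumps, Theorem \ref{thm:all} shows that the behavior found in \cite{BN15} fails for \emph{every} bounded non-attractive $g$.

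The mean-field model behaves differently because its charges alternate along the line. The step (BR) puts two equal charges together, and large charges can then build up on single sites. At high density the charge of a site is nearly a martingale, whatever the coupling, so its excursions from zero can be very long. During an excursion the oscillation of $g$ forces the two copies to make different jumps, and these charge the neighboring sites.

We turn this into a block construction, as was done for branching annihilating walks in \cite{BG85}. Two points need care. An arbitrary coupling can correlate distant blocks, so independence has to be replaced by martingale estimates. Also, the mechanism stops where sites are nearly empty, and such regions must be controlled without monotonicity.

\bigskip
\noindent\emph{Organization of the paper.} Section \ref{sec:models} defines the processes and their couplings. The assumptions and theorems are in Section \ref{sec:results}, and examples follow in Section \ref{sec:examples}. Section \ref{sec:proofs} contains the proofs.

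\section{The models}\label{sec:models}

\subsection{Zero range process}

Let $\Nbb=\{0,1,\dots\}$. Fix $p\in[\frac12,1]$ and put $p(1)=p$, $p(-1)=1-p$. Let $g:\Nbb\to[0,\infty)$ be bounded, with $g(0)=0$ and $g(k)>0$ for $k\ge1$. The zero range process on $\Nbb^{\Zbb}$ has generator
\[
\Lc f(\eta)=\sum_{x\in\Zbb}\sum_{y=x\pm1}p(y-x)\,g(\eta_x)\big(f(\eta^{x,y})-f(\eta)\big),
\]
where $\eta^{x,y}=\eta-\delta_x+\delta_y$ and $\delta_x$ is a single particle at $x$. We write the rates as
\[
g(k)=e^{U(k)-U(k-1)}\qquad(k\ge1).
\]
The choice $U\equiv0$ gives the constant rate process, which describes the gaps of simple exclusion.

If $U$ is bounded and $0<\varphi<1$, the product measure with one-site weights proportional to $\varphi^ke^{-U(k)}$ is stationary. Its mean increases continuously from $0$ to $\infty$ with $\varphi$, and we denote the measure with mean $\rho$ by $\nu_\rho$. It satisfies
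\begin{equation}\label{eq:palm}
\nu_\rho\big[g(\eta_x)F(\eta)\big]=\varphi\,\nu_\rho\big[F(\eta+\delta_x)\big].
\end{equation}

\subsection{Couplings and their discrepancies}

\begin{definition}
A \emph{coupling} is a pair $(\eta,\zeta)$ of zero range processes with generator $\Lc$, adapted to a common filtration, such that with respect to this filtration the jumps from $x$ to $y$ have intensity $p(y-x)g(\eta_x)$ in $\eta$ and $p(y-x)g(\zeta_x)$ in $\zeta$.
\end{definition}

Such pairs are often called co-adapted couplings. They include all Markovian couplings. The rule that pairs the jumps may depend on the whole past, need not be translation invariant, and may pair jumps at distant sites. Each copy makes at most one jump at a time, so \emph{at most two particles jump at any one time}.

We use the notation
\[
d_x=\zeta_x-\eta_x,\qquad \Gamma_x=g(\zeta_x)-g(\eta_x),\qquad D(t)=\sum_x|d_x(t)|.
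\]
Thus $d_x$ is the charge at $x$, and $D$ counts the second class particles and antiparticles. In the basic coupling both copies jump from $x$ to $y$ at rate $p(y-x)\min\{g(\eta_x),g(\zeta_x)\}$, and the copy with the larger rate makes this jump alone at rate $p(y-x)|\Gamma_x|$.

\section{Main results}\label{sec:results}

For $\alpha\in\Rbb^5$ and $k\in\Zbb$ let
\[
V(k)=\sum_{i=1}^5\cos(2\pi\alpha_ik),\qquad \|k\alpha\|=\max_i\operatorname{dist}(k\alpha_i,\Zbb).
\]
The first two theorems use the following assumptions, with parameters $\eps>0$, $k_0\in\Nbb$ and the density $\rho$.
\begin{enumerate}[label=(A\arabic*),start=0]
\item\label{A0} \emph{Non-resonant frequencies.} The numbers $1,\alpha_1,\dots,\alpha_5$ are rationally independent, and $\inf_{k\ge1}k^{1/4}\|k\alpha\|>0$.
\item\label{A1} \emph{Closeness to the constant rate.} $|U(k)|\le1/100$ for all $k$.
\item\label{A2} \emph{Oscillation in a window.} $|U(k)-\eps V(k)|\le\eps^{120}$ for $k_0\le k\le\rho^3$.
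\end{enumerate}

\begin{remark}
By the Borel--Cantelli lemma, \ref{A0} holds for almost every $\alpha$. Assumption \ref{A2} restricts only finitely many values of $U$. None of the exponents has been optimized.
\end{remark}

\subsection{Linear growth of the number of discrepancies}

\begin{theorem}\label{thm:growth}
Fix $p$, and fix $\alpha$ satisfying \ref{A0}. For every sufficiently small $\eps>0$ and every $k_0$ there are $c_0>0$ and $\rho_0<\infty$ with the following property. Let $\rho\ge\rho_0$ and let $U$ satisfy \ref{A1} and \ref{A2}. Then every coupling with $\eta(0)\sim\nu_\rho$ and $\zeta(0)=\eta(0)+\delta_0$ satisfies
\[
\Prob\Big(\#\{x:d_x(t)\ne0\}\ge c_0t\ \text{ for all }t\ge0\Big)\ge c_0 .
\]
\end{theorem}

In particular $D(t)$ is not tight, $\Exp D(t)\ge c_0^2t$, and with positive probability the one-particle state is eventually left forever. In the basic coupling discrepancies spread with bounded speed, so the linear order in the theorem is exact. There the total charge stays equal to $1$, and hence the antiparticles proliferate too.

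\subsection{Absence of synchronization}

\begin{theorem}\label{thm:sync}
In the setting of Theorem \ref{thm:growth} there is an $\ell=\ell(\eps)$ such that every coupling started from two independent samples of $\nu_\rho$ satisfies
\[
\Prob\big(d_y(t)\neq0\text{ for some }y\in[x,x+\ell)\big)\ge\tfrac12\qquad\text{for all }x\in\Zbb,\ t\ge0.
\]
\end{theorem}

\begin{corollary}\label{cor}
In the same setting the following hold.
\begin{enumerate}
\item The basic coupling has a translation invariant stationary law with both marginals equal to $\nu_\rho$, under which both $\oplus$ and $\ominus$ have positive density.
\item Let $(\omega(t))_{t\in\Rbb}$ be an $\Rbb^{\Nbb}$-valued process with independent increments, for instance a countable family of Poisson clocks, and let $\mathcal G_t$ be generated by its increments up to time $t$. There is no stationary zero range process $(\eta(t))_{t\in\Rbb}$ with marginal $\nu_\rho$ that is adapted to $(\mathcal G_t)$ and has the intensities $p(y-x)g(\eta_x)$ with respect to it.
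\end{enumerate}
\end{corollary}

For attractive rates, the main step in \cite{L76,A82} is that opposite charges cannot coexist under a translation invariant stationary law of the basic coupling. Part 1 shows that this statement is itself false here. Part 2 says that the noise of the infinite past never determines the present configuration, whichever graphical construction is used.

\subsection{Arbitrary non-attractive rates}

The next theorem uses none of \ref{A0}--\ref{A2}. Let $N(t)$ be the number of times in $[0,t]$ at which the difference $\zeta-\eta$ changes.

\begin{theorem}\label{thm:all}
Let $p=\frac12$. Consider a coupling with $\zeta(0)=\eta(0)+\delta_0$ such that $g(\eta_0(0)+1)<g(\eta_0(0))$ with positive probability. Then $\Exp N(\tau)=\infty$ for every a.s.\ finite stopping time $\tau>0$ with $D(\tau)=1$. In particular, in the basic coupling,
\begin{equation}\label{eq:infinite}
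\Exp\int_0^{\tau}D(t)\,\dr t=\infty\qquad\text{for }\tau=\inf\{t\ge1:D(t)=1\}.
\end{equation}
\end{theorem}

For the mean-field model the analogue of the expectation in \eqref{eq:infinite} is finite, by \cite[Theorem 1 and Corollary 1]{BN15}. We do not know whether every non-attractive $g$ gives linear growth, nor whether \eqref{eq:infinite} holds for every non-attractive $g$ when $p\neq\frac12$.

\section{Particular models}\label{sec:examples}

\begin{description}
\item[Quasi-periodic rates.] Take $U=\eps V$ with $\eps$ small. Theorems \ref{thm:growth} and \ref{thm:sync} then hold at all large densities. An explicit choice is $\alpha_i=2^{i/6}$. These numbers together with $1$ form a basis of a real number field, so $\|k\alpha\|\ge ck^{-1/5}$ \cite[Chapter V]{C57}.

\item[Finite perturbations of the constant rate.] Take $\rho\ge\rho_0$, and let $U=\eps V$ on $[0,\rho^3]$ and $U=0$ beyond. The theorems then apply to a rate function obtained from $g(k)=\ind\{k\ge1\}$ by changing finitely many values by an arbitrarily small amount.

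\item[Generic rates.] Fix $0<u\le1/100$ and a small $\eps<u/5$, and give $[-u,u]^{\Nbb}$ the product topology. For each $n$, consider the sequences $U$ that satisfy \ref{A2} with strict inequality for some $k_0$ and some $\rho\ge\max\{n,\rho_0(k_0)\}$. They form a dense open set. So for a Baire generic $U$, Theorems \ref{thm:growth} and \ref{thm:sync} hold at an unbounded set of densities.

\item[Symmetric models.] In a product equilibrium every occupation number has positive probability. Hence for $p=\frac12$ and such an initial law, \eqref{eq:infinite} holds if and only if the process is non-attractive. This covers the condensation model $g(k)=1+b/k$ for every $b>0$.
\end{description}

\section{Proofs}\label{sec:proofs}

We begin with Theorem \ref{thm:all}, which is independent of the rest. Its proof compares $\sum_xx^2d_x$ with $(\sum_xxd_x)^2$. For alternating charges the difference of these two is twice the number of inversions, the Lyapunov function of \cite{CD95,BFMP01,SS08,BN15}.

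\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose that $\Exp N(\tau)<\infty$. For a directed bond $e=(x,y)$ let $Y_e(t)$ be the number of jumps of $\zeta$ along $e$ up to time $t$, minus that of $\eta$. Its compensator is $\frac12\int_0^t\Gamma_x\,\dr s$. The $Y_e$ change only when $\zeta-\eta$ does, and at most two of them change at once. So their total variations on $[0,\tau]$ have an integrable sum, and therefore $\Exp\int_0^\tau\sum_x|\Gamma_x|\,\dr s<\infty$. This justifies the optional stopping below.

Put $X(t)=\sum_xxd_x(t)$, so that $d(\tau)=\delta_{X(\tau)}$. For bounded $f$ with $f(0)=0$,
\[
f(X(\tau))=\sum_{e=(x,y)}\big(f(y)-f(x)\big)Y_e(\tau).
\]
The choice $f(x)=(1-\cos\theta x)/(1-\cos\theta)$ gives $\Exp f(X(\tau))=\Exp\int_0^\tau\sum_x\Gamma_x\cos(\theta x)\,\dr s$. Letting $\theta\to0$ and using Fatou's lemma,
\begin{equation}\label{eq:upper}
\Exp X(\tau)^2\le\Exp\int_0^\tau\sum_x\Gamma_x\,\dr s.
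\end{equation}

Up to time $\tau$, the process $X=\sum_{e=(x,y)}(y-x)Y_e$ is a martingale, with quadratic variation $[X]_\tau\le4N(\tau)$. The process $Y=\sum_eY_e$ changes only when exactly one of the copies jumps, and then $|\Delta Y|=|\Delta X|=1$. Its total variation is thus at most $[X]_\tau$. Its compensator is $\int\sum_x\Gamma_x\,\dr s$, so
\[
\Exp X(\tau)^2=\Exp[X]_\tau\ge\Exp\int_0^\tau\Big|\sum_x\Gamma_x\Big|\,\dr s.
\]
With \eqref{eq:upper} this forces $\sum_x\Gamma_x\ge0$ at almost all times before $\tau$, almost surely. But with positive probability the sum is negative on an initial time interval, a contradiction.

In the basic coupling $N$ has intensity $\sum_x|\Gamma_x|\le D\sup g$, and $D\ge1$. If the expectation in \eqref{eq:infinite} were finite, then $\tau$ would be a.s.\ finite and $\Exp N(\tau)<\infty$. This proves \eqref{eq:infinite}.
\end{proof}

\bigskip

We turn to the block construction. Assume \ref{A0}--\ref{A2}, with $\eps$ small and $\rho$ large. Until Lemma \ref{lem:unlucky}, the positive constants $c,C$ depend only on $\alpha$ and $p$. Set
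\begin{equation}\label{eq:scales}
m=\lceil1/\eps\rceil,\qquad \delta=m^{-14},\qquad\lambda=m^{16},\qquad\ell=m^{36},\qquad\Lambda=m^{55},\qquad T=m^{108}.
\end{equation}
Let $\hat g(k)=\exp(\eps V(k)-\eps V(k-1))$ for $k\in\Zbb$. A site $x$ is \emph{in range} if $\eta_x$ and $\zeta_x$ both lie in $(k_0,\rho^3]$. On that interval $|g-\hat g|\le C\eps^{120}$.

The rates hardly notice a charge that is an approximate period of $V$. We call $k\in\Zbb$ a \emph{trap} if $\|k\alpha\|<\delta$, and we call the site $x$ \emph{active} if $d_x$ is not a trap. Since $0$ is a trap, every active site carries a discrepancy.

\begin{lemma}\label{lem:traps}
Distinct traps are more than $10\Lambda$ apart. There is a $c_1>0$ such that, whenever $b-a$ is not a trap,
\[
|\hat g(b-i)-\hat g(a-i)|\ge c_1\eps\delta\qquad\text{for some }i\in\{0,\dots,9\}.
\]
\end{lemma}

\begin{proof}
The difference $k$ of two distinct traps has $\|k\alpha\|<2\delta$, so $|k|\ge c\delta^{-4}=cm^{56}$ by \ref{A0}.

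For the second claim let $z$ run over the ten distinct numbers $\exp(\pm2\pi\sqrt{-1}\,\alpha_j)$. Then
\[
\log\hat g(b-i)-\log\hat g(a-i)=\eps\sum_zw_zz^{-i},\qquad w_z=\tfrac12(1-z^{-1})(z^b-z^a),
\]
and $\max_z|w_z|\ge c\delta$. The Vandermonde matrix $(z^{-i})_{z,\,0\le i\le9}$ is invertible, which gives the claim.
\end{proof}

The next lemma shows that, under any coupling, the charge of a site is close to a martingale.

\begin{lemma}\label{lem:corrector}
There are an integer $r_0$, independent of $\eps$, and functions $Z_y$ of the two configurations in $[y-r_0,y+r_0]$, such that $|Z_y-d_y|\le\frac14$. Under any coupling, $Z_y(t)-Z_y(0)-\int_0^tb_y(s)\,\dr s$ is a martingale for a bounded process $b_y$. Moreover $|b_y|\le\eps/T$ whenever all sites of $[y-r_0,y+r_0]$ are in range.
\end{lemma}

\begin{proof}
Write $\hat g=\sum_{j\ge0}\eps^jf_j$ with $f_j(k)=(V(k)-V(k-1))^j/j!$. Define $\Lc_j$ on local functions on $\Zbb^{\Zbb}$ by replacing $g$ with $f_j$ in $\Lc$. Let $\mathcal P$ be the linear span of the characters
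\[
e_n(\eta)=\exp\Big(2\pi\sqrt{-1}\sum_x\langle n_x,\alpha\rangle\eta_x\Big),\qquad n:\Zbb\to\Zbb^5\text{ finitely supported}.
\]
Each $\Lc_j$ maps $\mathcal P$ into itself. Since $f_0=1$, every $e_n$ is an eigenfunction of $\Lc_0$, and the real part of the eigenvalue is
\[
\sum_x\sum_{y=x\pm1}p(y-x)\big(\cos(2\pi\langle n_y-n_x,\alpha\rangle)-1\big).
\]
By rational independence this is negative unless $n=0$. So every element of $\mathcal P$ is a constant plus $\Lc_0$ of an element of $\mathcal P$.

Put $\psi_0(\eta)=\eta_0$. Then $\Lc_0\psi_0=0$, and $\Lc_j\psi_0\in\mathcal P$ for all $j$. We can therefore choose real $\psi_1,\psi_2,\ldots\in\mathcal P$ in turn so that $\sum_{i=0}^j\Lc_i\psi_{j-i}$ is constant for each $j$. They do not depend on $\eps$. The function $\Psi=\sum_{j=0}^{119}\eps^j\psi_j$ satisfies $|\Psi-\eta_0|\le C\eps$. For a constant $v(\eps)$ and a suitable $r_0$ it also satisfies
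\[
|\Lc\Psi-v(\eps)|\le C\eps^{120}\qquad\text{if }k_0<\eta_x\le\rho^3\text{ for all }|x|\le r_0.
\]
Let $\Psi_y$ be the translate of $\Psi$ to $y$, and put $Z_y=\Psi_y(\zeta)-\Psi_y(\eta)$. Whatever the coupling, its drift is $b_y=\Lc\Psi_y(\zeta)-\Lc\Psi_y(\eta)$, and $v(\eps)$ cancels in this difference.
\end{proof}

A \emph{leak at $x$} is a time at which exactly one of the copies jumps from $x$ to $x+1$. We note that
\begin{equation}\label{eq:leak}
\text{every leak at $x$ changes $d_{x+1}$ or $d_{x+2}$.}
\end{equation}
Indeed, $d_{x+1}$ can stay unchanged only if the other copy jumps from $x+2$ to $x+1$ at the same time, and then $d_{x+2}$ changes. We now show that no coupling can prevent leaks at an active site.

\begin{lemma}\label{lem:leak}
Let $\chi_x=\ind\{x\text{ is active}\}$, and let $N_x$ count the leaks at $x$ at times $s$ with $\chi_x(s-)=1$. There is a function $h_x\in[0,1]$ of the two configurations in $[x,x+2]$ such that the compensator of $N_x+h_x$ has density at least $\chi_x/\lambda$ while $x$ is in range.

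The same holds with $\chi_x$ replaced by $\chi'_x=\ind\{x\text{ is active, }x+1\text{ and }x+2\text{ are inactive}\}$. In that case we write $N_x'$ and $h_x'$.
\end{lemma}

\begin{proof}
The two cases have the same proof. If $x$ is active, let $\iota\le9$ be the least $i$ given by Lemma \ref{lem:traps} for $a=\eta_x$ and $b=\zeta_x$. Put $h_x=36^{9-\iota}\chi_x/\lambda$. If $\chi_x=0$, no jump can decrease $N_x+h_x$. So assume $\chi_x=1$.

Let $u$ be the intensity of leaks at $x$, and $v$ that of common jumps from $x$ to $x+1$. Then $u\ge p|\Gamma_x|$ and $u+v\ge pg(\eta_x)\ge\frac13$. The jumps that can affect $h_x$ start in $[x-1,x+3]$, so their total intensity is at most $11$. Each of them decreases $h_x$ by at most its current value.

If $\iota=0$, then $u\ge c_1\eps\delta/4\ge cm/\lambda$, and the density is at least $u-11h_x\ge1/\lambda$. If $\iota\ge1$, a common jump leaves $d$ unchanged and replaces $h_x$ by $36h_x$, while a leak adds $1\ge36h_x$ to $N_x$. The density is then at least $36h_x/3-11h_x=h_x\ge1/\lambda$.
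\end{proof}

Let $M_x$ and $M_x'$ be the martingale parts of $N_x+h_x$ and $N'_x+h'_x$, started from $0$. If $x$ stays in range until time $T$, then
\begin{equation}\label{eq:count}
N_x(T)\ge\frac1\lambda\int_0^T\chi_x\,\dr s-1+M_x(T),\qquad
N'_x(T)\ge\frac1\lambda\int_0^T\chi'_x\,\dr s-1+M'_x(T).
\end{equation}

We index space-time \emph{cells} by pairs $(i,j)$ of integers, and put
\[
B_i=[i\ell,(i+1)\ell),\qquad J_i=[(i-1)\ell,(i+4)\ell),\qquad K=k_0+7T.
\]
The cell $(i,j)$ is \emph{good} if some site of $B_i$ is active throughout $[jT,(j+1)T]$. It is \emph{blocked by $\eta$} if at every time in $[jT,(j+1)T]$ some $x\in J_i$ has $\eta_x\le K$ or $\eta_x\ge\rho^3/2$. Being blocked by $\zeta$ is defined in the same way.

We define \emph{unlucky} cells for $(i,j)=(0,0)$, and for other cells by translation. Let $a_y$ be a trap nearest to $d_y(0)$, and let $\sigma_y$ be the first time $t\ge T$ at which $y$ is inactive. Let $\sigma$ be the first time at which some site of $J_0$ is out of range. Consider the following martingales on $[0,2T]$. All start from $0$, and all except those in (M1) are stopped at $\sigma$.
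\begin{enumerate}[label=(M\arabic*)]
\item For each copy and each $y\in J_0$, the compensated number of arrivals and departures at $y$. The \emph{threshold} is $T$.
\item For each $y\in[0,3\ell)$, the martingale parts of $Z_y$ and of $\int_0^t\sgn(d_y(s-)-a_y)\,\dr Z_y(s)$, where $\sgn0=0$. The threshold is $\Lambda$.
\item The sum $\sum_{x=0}^{3\ell-3}M'_x$, and for $k=1,2$ the sum of $M_x$ over the $x$ with $x,x+2\in B_k$. The threshold is $T/(4\lambda)$.
\item For $k=1,2$, the martingale part of
\[
\sum_{y\in B_k}\int_0^{t\wedge\sigma_y}\big[Z_y(s-)-a_y\big]_{3\Lambda}\,\dr Z_y(s),
\]
where $[\,\cdot\,]_{3\Lambda}$ is truncation to $[-3\Lambda,3\Lambda]$. The threshold is $\ell T/(200\lambda)$.
\end{enumerate}
The cell is unlucky if one of these martingales reaches its threshold in absolute value. It is \emph{open} if it is neither unlucky nor blocked by either copy, and \emph{closed} otherwise.

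\begin{prop}\label{prop:block}
If $(i,j)$ is good and open, then $(i+1,j+1)$ and $(i+2,j+1)$ are good.
\end{prop}

\begin{proof}
Take $(i,j)=(0,0)$. The argument is pathwise.

\smallskip\noindent\textbf{Step I (each site sees at most one trap).} This step uses only that the cell is open. The counts in (M1) have intensity at most $3$, so they stay below $7T$. If a site of $J_0$ were out of range at some time in $[0,2T]$, the cell would therefore be blocked. So $\sigma>2T$. By (M2) and Lemma \ref{lem:corrector},
\begin{equation}\label{eq:range}
|Z_y(t)-Z_y(0)|\le\Lambda+2\eps,\qquad|d_y(t)-d_y(0)|\le\Lambda+1\qquad(0\le y<3\ell,\ t\le2T).
\end{equation}
By Lemma \ref{lem:traps}, the only trap that $d_y$ can visit in this time is $a_y$.

\smallskip\noindent\textbf{Step II (there are few exits from traps).} Fix $y\in[0,3\ell)$. Each exit of $d_y$ from $a_y$ starts a maximal time interval on which $d_y-a_y$ has a constant nonzero sign. Every such maximal interval that ends by time $T$ contributes at most $-\frac12$ to $\int_0^T\sgn(d_y(s-)-a_y)\,\dr Z_y$, because $|Z_y-d_y|\le\frac14$. An unfinished one contributes at most $2\Lambda+1$. By (M2) the integral is at least $-\Lambda-1$. So there are at most $7\Lambda$ exits in $[0,T]$.

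By \eqref{eq:leak}, each leak counted by $N'_x$ produces an exit at $x+1$ or $x+2$. Hence $\sum_{x=0}^{3\ell-3}N'_x(T)\le42\ell\Lambda$. Since $\lambda\ell\Lambda=T/m$, we get from \eqref{eq:count} and (M3) that
\begin{equation}\label{eq:gaps}
\int_0^T\sum_{x=0}^{3\ell-3}\chi'_x\,\dr s\le\lambda(42\ell\Lambda+3\ell)+\frac T4\le\frac T2.
\end{equation}

\smallskip\noindent\textbf{Step III (the charges in $B_1$ and $B_2$ jump often).} Some site $x_0\in B_0$ is active throughout $[0,T]$. Suppose that $(x_0,3\ell)$ contains two consecutive inactive sites. Then the site just before the first such pair has $\chi'_x=1$. By \eqref{eq:gaps}, for at least half of the time there is no such pair.

Fix $k\in\{1,2\}$. At those times at least $\ell/3$ of the sites $x$ with $x,x+2\in B_k$ are active. By \eqref{eq:count} and (M3), the total number of leaks at these sites in $[0,T]$ is at least
\[
\frac{\ell T}{6\lambda}-\ell-\frac{T}{4\lambda}\ge\frac{\ell T}{8\lambda}.
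\]
By \eqref{eq:leak}, the charges $d_y$, $y\in B_k$, together make at least $\ell T/(16\lambda)$ jumps. A jump of $d_y$ moves $Z_y$ by at least $\frac12$. Thus
\begin{equation}\label{eq:qv}
\sum_{y\in B_k}\sum_{s\le T}(\Delta Z_y(s))^2\ge\frac{\ell T}{64\lambda}.
\end{equation}

\smallskip\noindent\textbf{Step IV (they cannot all return).} Suppose that $(k,1)$ is not good. Then every $y\in B_k$ has $\sigma_y\le2T$ and $d_y(\sigma_y)=a_y$. By \eqref{eq:range} the truncation in (M4) has no effect. Since $Z_y$ moves only by jumps,
\[
1\ge(Z_y(\sigma_y)-a_y)^2\ge2\int_0^{\sigma_y}(Z_y(s-)-a_y)\,\dr Z_y(s)+\sum_{s\le T}(\Delta Z_y(s))^2.
\]
By \eqref{eq:qv} the sum of these integrals over $B_k$ is at most $-\ell T/(130\lambda)$. Its drift part is at most $6\eps\ell\Lambda$ in absolute value. So the martingale in (M4) reaches its threshold, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unlucky}
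Under any coupling, any $n$ distinct cells are all unlucky with probability at most $e^{-cm^2n}$.
\end{lemma}

\begin{proof}
The martingales of the cell $(i,j)$ are compensated sums of jumps, with continuous compensators. Each of their summands jumps only when a particle jumps near its site, and at most two particles jump at a time. Their jumps are therefore bounded by $C$ in (M1)--(M3), and by $C\Lambda$ in (M4). Their predictable quadratic variations are bounded by $CT$ in (M1) and (M2), by $C\ell T$ in (M3), and by $C\ell T\Lambda^2$ in (M4).

Divide each martingale by its threshold. By \eqref{eq:scales},
\[
\frac{T}{\Lambda^2}=\frac{\lambda^2\Lambda^2}{\ell T}=m^{-2},\qquad\frac{\ell\lambda^2}{T}\le m^{-2},
\]
so the jumps and the predictable quadratic variations are now at most $Cm^{-2}$.

If all $n$ cells are unlucky, then in each of them we can choose one martingale and a sign such that the signed martingale reaches $1$. There are at most $(C\ell)^n$ choices. Fix one. Stop each chosen martingale when it reaches $1$, and keep it constant outside the time interval of its cell. Let $M$ be their sum.

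Only a bounded number of the summands of $M$ can jump simultaneously. So $M$ has jumps at most $Cm^{-2}$ and predictable quadratic variation at most $Cm^{-2}n$. A martingale started from $0$, with jumps bounded by $a$ and predictable quadratic variation bounded by $v$, reaches $n$ with probability at most $\exp(-n^2/(2v+2an))$ \cite[Lemma 2.1]{G95}. For $M$ this is at most $e^{-cm^2n}$. For large $m$ the factor $(C\ell)^n$ is absorbed by decreasing $c$.
\end{proof}

\bigskip

It remains to show that blocked cells are sparse. This concerns one stationary copy of the process and uses only \ref{A1}. Until the end of the proof of Proposition \ref{prop:blocked}, constants may depend on $\ell$, $T$ and $K$, but not on $\rho$ or $U$. We write $\nu=\nu_\rho$. For an interval $Q$ put
\[
\Ec_Q(f)=\frac12\sum_{x:\,x,x+1\in Q}\nu\big[g(\eta_x)(f(\eta^{x,x+1})-f(\eta))^2\big],\qquad\Ec=\Ec_{\Zbb}.
\]
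Here and below $f$ is a bounded local function. By \eqref{eq:palm}, $\Ec(f)=-\nu[f\Lc f]$ for every $p$. By \eqref{eq:palm} and the Cauchy--Schwarz inequality, for $x,y\in Q$,
\begin{equation}\label{eq:move}
\nu\big[g(\eta_x)(f(\eta^{x,y})-f(\eta))^2\big]
=\varphi\,\nu\big[(f(\eta+\delta_y)-f(\eta+\delta_x))^2\big]\le2|x-y|\,\Ec_Q(f).
\end{equation}
The \emph{canonical measures} on $Q$ are obtained by conditioning $\nu$ on the mass $\sum_{x\in Q}\eta_x$. They do not depend on $\rho$.

\begin{lemma}\label{lem:gap}
Let $Q$ have $L\ge3$ sites, and let $E$ be an event that depends only on the configuration in $Q$. Suppose that $E$ implies that the mass in $Q$ is at most $n$, where $n\ge1$, and that $E$ has probability at most $\pi$ under every canonical measure. Then
\[
\nu[\ind_Ef^2]\le2\pi\,\nu[f^2]+CL^2n^2\Ec_Q(f).
\]
\end{lemma}

\begin{proof}
We prove a spectral gap bound. The reduction to three sites is due to Caputo \cite{C08}, and the three-site computation follows the method of \cite{CCL03}.

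Consider first the uniform measure on $\{k\in\Nbb^3:k_1+k_2+k_3=s\}$, and let $P_i$ be conditional expectation given $k_i$. Given $k_1$, the variable $k_2$ is uniform on $\{0,\dots,s-k_1\}$. So the operator $F\mapsto\Exp[F(k_2)\,|\,k_1=\cdot\,]$ is triangular on polynomials, with eigenvalues $\kappa_j=(-1)^j/(j+1)$, $0\le j\le s$. On functions of mean zero, the nonzero eigenvalues of $P_1+P_2+P_3$ are therefore among the numbers $1+2\kappa_j$ and $1-\kappa_j$ with $j\ge1$. These are at most $\frac53$, so
\[
\sum_{i=1}^3\|f-P_if\|_2^2\ge\tfrac43\Var f.
\]
Each term on both sides is a minimal squared $L^2$ distance. By \ref{A1}, the inequality therefore holds for the three-site canonical measures with the constant $\frac43e^{-6/100}\ge\frac76$.

Now fix a canonical measure on $Q$. For a pair $b$ of sites, let $R_b$ be the identity minus the conditional expectation given the sites outside $b$. These are orthogonal projections, and they commute for disjoint pairs. Put $R=\sum_bR_b$, and $R_\triangle=\sum_{b\subset\triangle}R_b$ for a triple $\triangle$. We have just shown that $R_\triangle^2\ge\frac76R_\triangle$. Discarding the nonnegative products of disjoint pairs,
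\[
R^2\ge R+\sum_\triangle(R_\triangle^2-R_\triangle)\ge R+\frac{L-2}{6}R\ge\frac L6R.
\]
The kernel of $R$ consists of the constants. Hence $\Var f\le\frac6L\sum_b\|R_bf\|_2^2$.

Suppose the mass is at most $n$. Given the sites outside $b=\{x,y\}$, the law of $\eta_x$ is within a constant factor of the uniform law on an interval of at most $n+1$ points. So $\|R_bf\|_2^2$ is at most $Cn^2$ times the mean of $g(\eta_x)(f(\eta^{x,y})-f(\eta))^2$.

Let $\bar f$ be the conditional expectation of $f$ under $\nu$, given the mass in $Q$ and the configuration outside $Q$. Averaging the last two bounds and using \eqref{eq:move} gives $\nu[\ind_E(f-\bar f)^2]\le CL^2n^2\Ec_Q(f)$. Also $\nu[\ind_E\bar f^2]\le\pi\,\nu[f^2]$. The lemma follows from $f^2\le2\bar f^2+2(f-\bar f)^2$.
\end{proof}

Call two cells adjacent if both of their coordinates differ by at most $3$. An \emph{animal} is a finite connected set of cells that contains $(0,0)$. In the next two statements $(\eta(t))_{t\in\Rbb}$ is the stationary process with marginal $\nu$.

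\begin{lemma}\label{lem:fk}
Let $(E_x)_{x\in\Zbb}$ be local events, let $S\ge1$ be an integer, and let $\beta,\gamma>0$. Suppose that whenever $F$ is a union of $r$ of the intervals $[kS\ell,(k+1)S\ell)$,
\begin{equation}\label{eq:form}
\sum_{x\in F}\nu[\ind_{E_x}f^2]\le\beta r\,\nu[f^2]+\gamma\,\Ec(f)\qquad\text{for all }f.
\end{equation}
Then, with the supremum taken over all animals $A$,
\begin{equation}\label{eq:animal}
\Exp\sup_A\frac1{|A|}\sum_{(i,j)\in A}\frac1T\int_{jT}^{(j+1)T}\sum_{x\in J_i}\ind_{E_x}(\eta(t))\,\dr t
\le C\Big(\beta+\frac\gamma S+S^2\sup_x\nu(E_x)\Big).
\end{equation}
\end{lemma}

\begin{proof}
All animals with $|A|<S$ lie in a fixed set of $CS^2$ cells. They give the last term.

Tile space-time by rectangles of size $S\ell\times ST$. For a family $\mathcal R$ of $r$ rectangles, let $H(\mathcal R)$ be $\ind_{E_x}(\eta(t))$ summed in $x$ and integrated in $t$ over their union. We use the Feynman--Kac bound (cf.\ \cite[Appendix 1, Section 7]{KL99}): for bounded $F_t$ that are piecewise constant in $t$,
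\[
\Exp\exp\int F_t(\eta(t))\,\dr t\le\exp\int\sup_{\nu[f^2]=1}\big(\nu[F_tf^2]-\Ec(f)\big)\,\dr t.
\]
It follows by differentiating the $L^2(\nu)$ norm along the Feynman--Kac evolution, and needs no reversibility. Bounded local functions form a core, since the rates are bounded and of finite range.

With \eqref{eq:form} the bound gives $\Exp e^{H(\mathcal R)/\gamma}\le e^{\beta rST/\gamma}$. Hence, for $u>0$,
\[
\Prob\big(H(\mathcal R)\ge r(\beta ST+\gamma u)\big)\le e^{-ur}.
\]
There are at most $e^{Cr}$ families of $r$ rectangles that contain the rectangle at the origin and are connected, with contact at corners allowed. Over such families, therefore, $\Exp\sup_{\mathcal R}H(\mathcal R)/|\mathcal R|\le\beta ST+C\gamma$.

Let $|A|\ge S$. Walking around a spanning tree of $A$ shows that the sets $J_i\times[jT,(j+1)T)$, $(i,j)\in A$, are covered by such a family with at most $C|A|/S$ members. Each point lies in at most five of these sets. This gives the first two terms.
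\end{proof}

The following proof passes from large boxes to small ones, in the spirit of the multiscale argument of Kesten and Sidoravicius \cite{KS05} for independent walks. Lemma \ref{lem:fk} takes the place of independence.

\begin{prop}\label{prop:blocked}
As $\rho\to\infty$, uniformly over $U$ satisfying \ref{A1},
\[
\Exp\sup_A\frac{\#\{\text{cells of $A$ blocked by }\eta\}}{|A|}\longrightarrow0.
\]
\end{prop}

\begin{proof}
We choose a large integer $n\ge K$, then a large integer $S$, and finally let $\rho\to\infty$. Put $W=S\ell$, and call a site \emph{poor} if it holds at most $2n$ particles. By \ref{A1}, the one-site marginal of $\nu$ is within a factor $e^{1/50}$ of $(1-\varphi)\varphi^k$. So $\rho$ is of order $1/(1-\varphi)$, and $\eta_x/\rho$ has uniformly exponential tails.

\smallskip\noindent\textbf{Step I (isolated low sites).} Let $E_x$ be the event that $\eta_x\le K$ and that $[x-W,x+W]$ contains at most $40$ poor sites. On $E_x$ some $y\in(x,x+40]$ is not poor. Let $\eta^{(j)}$ be the result of moving $j\le n$ particles from $y$ to $x$. Then
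\[
f(\eta)^2\le\frac2n\sum_{j=1}^nf(\eta^{(j)})^2+2n\sum_{j=1}^{n}\big(f(\eta^{(j)})-f(\eta^{(j-1)})\big)^2.
\]
The map $\eta\mapsto\eta^{(j)}$ changes $\nu$-weights by a factor of at most $2$. Its image lies in the event $E_x^*$ that $x$ is poor and that $[x-W,x+W]$ contains at most $41$ poor sites. For a given $y$, each image arises from at most $K+1$ values of $j$. Summing over $y$ and using \eqref{eq:move},
\[
\nu[\ind_{E_x}f^2]\le\frac Cn\,\nu[\ind_{E^*_x}f^2]+Cn^2\,\Ec_{[x,x+40]}(f).
\]
In an interval of length $W$ at most $41$ of the events $E_x^*$ can occur. So \eqref{eq:form} holds with $\beta=C/n$ and $\gamma=Cn^2$. As $\nu(E_x)\le C/\rho$, the bound \eqref{eq:animal} for these events is
\begin{equation}\label{eq:stepI}
C\Big(\frac1n+\frac{n^2}S+\frac{S^2}\rho\Big).
\end{equation}

\smallskip\noindent\textbf{Step II (defective boxes).} A \emph{box} is an interval $[kL,(k+1)L)$, where $L\ge\rho$ is a power of $2$. Let $L_0\in[\rho,2\rho)$ be the smallest such length. A box is \emph{regular} if its density differs from $\rho$ by at most $\rho L^{-1/8}$. It is \emph{defective} if it is regular and
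\begin{itemize}
\item for $L=L_0$, it contains $20$ poor sites at mutual distances at most $2W$;
\item for $L>L_0$, one of its two halves is not regular.
\end{itemize}
Let $\pi_L$ be the largest canonical probability that a box of length $L$ is defective. We claim that
\begin{equation}\label{eq:piL}
\pi_L\le C'L^{-18},
\end{equation}
where $C'$ denotes constants that may also depend on $n$ and $S$.

Let $L=L_0$. A regular box has a site with at least $\rho/2$ particles. There are at most $C'L^2$ choices of this site and of the $20$ poor ones. Given the total mass $s\ge\rho/2$ of these $21$ sites, their law is within a constant factor of the uniform law on at least $c\rho^{20}$ points. The $20$ sites are poor at no more than $(2n+1)^{20}$ of these points. This proves \eqref{eq:piL} for $L_0$.

Let $L>L_0$, and fix a regular value $\rho'L$ of the mass. The canonical measure is $\nu_{\rho'}$ conditioned on this mass. If a half of the box is not regular, its density differs from $\rho'$ by at least $c\rho L^{-1/8}$. By Bernstein's inequality this has $\nu_{\rho'}$-probability at most $Ce^{-cL^{3/4}}$.

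To bound the probability of the conditioning from below, set aside $r=\lceil C\sqrt L\rceil$ sites. By Chebyshev's inequality, with probability at least $\frac12$ the mass of the other sites lies in $[\rho'L-2r\rho',\rho'L]$. Any particular way to put the missing mass on the $r$ sites has probability at least $(c/\rho)^r\ge e^{-C\sqrt L\log L}$. So $\pi_L\le Ce^{-cL^{3/4}}$, and \eqref{eq:piL} follows.

Let $E_x^L$ be the event that $x$ is within distance $W$ of a defective box of length $L$. For large $\rho$, each site is this close to at most three boxes of length $L$, and each box to at most $3L$ sites. A regular box has mass at most $2L^2$. By Lemma \ref{lem:gap}, the events $E^L_x$ satisfy \eqref{eq:form} with $L^8$ in place of $S$, with $\beta=C'L^{-10}$ and with $\gamma=CL^7$. Moreover $\nu(E_x^L)\le3\pi_L$. So for these events the bound \eqref{eq:animal} is at most $C'/L$. Its sum over all box lengths is at most $C'/\rho$.

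\smallskip\noindent\textbf{Step III (conclusion).} By the Borel--Cantelli lemma, $\nu$-almost surely all sufficiently large boxes containing a given site are regular. Then every irregular box is contained in a defective one.

If $\eta_x\ge\rho^3/2$, the box of length $L_0$ containing $x$ is irregular. If $\eta_x\le K$ and $E_x$ fails, then $[x-W,x+W]$ contains more than $40$ poor sites and meets at most two boxes of length $L_0$. One of these boxes is then defective or irregular. In both cases some $E_x^L$ occurs. Thus, almost surely and at almost every time,
\[
\ind\{\eta_x\le K\text{ or }\eta_x\ge\rho^3/2\}\le\ind_{E_x}+\sum_L\ind_{E_x^L}.
\]
The expectation in the proposition is therefore at most \eqref{eq:stepI} plus $C'/\rho$. Let $\rho\to\infty$, then $S\to\infty$, then $n\to\infty$.
\end{proof}

The last ingredient is a deterministic form of the usual contour argument for oriented percolation, cf.\ \cite{D84}. A subset of $\Nbb^2$ is $*$-connected if it is connected when diagonal neighbors count as adjacent.

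\begin{lemma}\label{lem:contour}
Let some points of $\Nbb^2$ be closed and the others open. Suppose that every finite $*$-connected set $A$ containing the origin has at most $|A|/8$ closed points. Then for every $j\ge0$, at least $(j+1)/4$ points $(a,b)$ with $a+b=j$ can be reached from the origin by an up-right path whose points, except possibly the last, are open.
\end{lemma}

\begin{proof}
Take the union of the unit squares centered at the reachable points with $a+b\le j$. Let $P$ be the length of its outer boundary, and let $A$ be the set of reachable points whose squares have a side on this boundary. Then $A$ is $*$-connected and contains the origin, and $|A|\le P$.

Exactly half of the boundary edges are top or right sides of these squares. A square with such a side on the boundary belongs to a closed point or to a point with $a+b=j$. If $n_j$ is the number of reachable points with $a+b=j$, then $P/2\le2|A|/8+2n_j$. So $n_j\ge P/8>0$. Since level $j$ is reached, $P\ge2j+4$, and the claim follows.
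\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $\Omega$ be the event that every animal $A$ of cells with $j\ge0$ has at most $|A|/8$ closed cells. There are at most $C^n$ animals of size $n$, each with $2^n$ subsets. By Lemma \ref{lem:unlucky}, the probability that some animal has more than $|A|/32$ unlucky cells is at most $Ce^{-cm^2}$. Here $c$ and $C$ again depend only on $\alpha$ and $p$.

Proposition \ref{prop:blocked} applies to $\eta$. By \eqref{eq:palm} the law of $\zeta(0)$ has density $g(\zeta_0)/\varphi\le2$ with respect to $\nu_\rho$, so it applies to $\zeta$ as well. Hence
\begin{equation}\label{eq:omega}
\Prob(\Omega^c)\le Ce^{-cm^2}+o(1)\qquad(\rho\to\infty),
\end{equation}
uniformly in $U$ and in the coupling.

Next we start the construction. Let $\sigma$ be the time used in the definition of unlucky cells for $(0,0)$, and let $\sigma'$ be the first time at which $d_0=0$. Put
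\[
Y=Z_0(T\wedge\sigma\wedge\sigma'),\qquad H=\{\sigma'>T\wedge\sigma\}.
\]
By Lemma \ref{lem:corrector}, $\Exp Y\ge\frac34-\eps$ and $\Exp Y^2\le CT$, while $Y\le\frac14$ outside $H$. So $\Exp[Y\ind_H]\ge\frac14$, and $\Prob(H)\ge c/T=cm^{-108}$ by the Cauchy--Schwarz inequality. Taking first $\eps$ small and then $\rho$ large, \eqref{eq:omega} gives $\Prob(H\cap\Omega)\ge c/(2T)$.

On $\Omega$ the cell $(0,0)$ is open, since it is an animal by itself. By Step I of Proposition \ref{prop:block}, $\sigma>2T$, and $0$ is the only trap that $d_0$ can visit before time $2T$. So on $H\cap\Omega$ the cell $(0,0)$ is good.

Identify $(a,b)\in\Nbb^2$ with the cell $(a+2b,a+b)$. This maps $*$-connected sets containing the origin to animals. By Lemma \ref{lem:contour} and Proposition \ref{prop:block}, on $H\cap\Omega$ there are at least $(j+1)/4$ good cells $(i,j)$ for every $j$. So at every time $t$ there are at least $t/(4T)$ active sites.
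\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
A translate of a coupling is a coupling, so we may take $x=0$. It suffices to show that for every $j\ge0$ the cell $(0,j)$ is good with probability at least $\frac12$.

Call a site $y$ \emph{safe} if $d_y(0)$ is at distance more than $\Lambda+1$ from every trap. By \eqref{eq:range}, an open cell $(i,0)$ with a safe site in $B_i$ is good. Condition on $\eta_y(0)$ and use that traps are more than $10\Lambda$ apart. The probability that $y$ is not safe is at most
\[
(2\Lambda+3)\,e^{1/50}\frac{1-\varphi}{1-\varphi^{10\Lambda}},
\]
which is less than $\frac12$ for large $\rho$. So the blocks $B_i$ lack a safe site independently, each with probability at most $2^{-\ell}$. Declare the corresponding cells $(i,0)$ closed as well, and declare all cells at negative times open.

The argument for \eqref{eq:omega} applies to connected sets of cells that contain $(0,j)$, since both marginal processes are stationary. The additional closed cells are handled by the same union bound as the unlucky ones. So, uniformly in $j$, with probability at least $\frac12$ every such set $A$ has at most $|A|/8$ closed cells.

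On this event apply Lemma \ref{lem:contour} at level $j+1$, identifying $(a,b)$ with the cell $(-a-2b,\,j-a-b)$. It gives a path of open cells from some $(i,0)$ to $(0,j)$, with steps $(1,1)$ and $(2,1)$. The first cell is good, and by Proposition \ref{prop:block} so is the last.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Start the basic coupling from $\nu_\rho\otimes\nu_\rho$. The time averages of its law have fixed marginals, so they are tight. The rates are bounded and of finite range, so any limit point is stationary. It is also translation invariant. The event in Theorem \ref{thm:sync} is local, so under the limit law $\Prob(d_0\ne0)\ge1/(2\ell)$. Since $\Exp d_0=0$, both signs have positive probability. This proves part 1.

Part 2 is the standard argument that a filtration which is not cosy cannot be immersed in that of an independent noise; see \cite{ES01}. Suppose that such a process $\eta=\Phi(\omega)$ exists. Let $\omega^t$ have the increments of $\omega$ after time $-t$, and those of an independent copy before that time. Put $\zeta^t=\Phi(\omega^t)$.

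On $[-t,\infty)$ use the filtration generated by both noises. For each of the two processes, it enlarges that process's own filtration by a $\sigma$-field independent of its noise. So $(\eta,\zeta^t)$ is a coupling, and it starts from two independent samples of $\nu_\rho$.

Each $\eta_y(0)$ can be approximated in probability by functions of the increments of $\omega$ in bounded time intervals. Hence $\Prob(\eta_y(0)\neq\zeta^t_y(0))\to0$ as $t\to\infty$, for every $y$. This contradicts Theorem \ref{thm:sync}.
\end{proof}

\end{document}
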